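# THE EQUIVALENCE OF APPROXIMATE DECOHERENCE AND APPROXIMATE RECORDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Exactly decoherent histories with a pure initial state are perfectly recorded by a set of projections at a later time. I prove the approximate form of this statement, with bounds independent of the number of histories, the number of times and the dimension of the space holding the record. A single record is required to be accurate for every coarse-graining. For any initial state, and for records in any prescribed subsystem, its least error $\eta$ equals, up to universal factors, the error of the hardest of a family of yes-no tests. If the interference between disjoint coarse-grained histories is at most $\delta$, then $\eta=O(r\delta)$, where $r$ is the rank of the initial state times the dimension of the part of the system not available to the record. Conversely, $\delta=O(\sqrt\eta)$. For pure states and unrestricted records, the decoherence functional determines $\eta$ up to a logarithm. Two-time models show that the powers, the factor $r$ and the logarithm are all necessary.

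## 1. Introduction

Our knowledge of the past is drawn from things that exist now. The decoherent histories approach accounts for this through a connection between decoherence and records, due to Gell-Mann and Hartle [1] and set out in both directions in Section 3 of Halliwell's review [2]. Perfect and lasting correlations with an environment make histories decohere. In the other direction, decoherent histories with a pure initial state are perfectly correlated with some set of projections at a later time.

Both statements concern exact decoherence, which realistic histories do not have. The number of histories also grows exponentially with the number of times, so an error bound that deteriorates with this number soon becomes empty. The purpose of this paper is to find the form of the connection that survives in this situation.

### *1.1 Earlier Work*

The usual criterion for approximate decoherence, due to Dowker and Halliwell [3], bounds the normalized overlap of each pair of histories by $\epsilon$. McElwaine [4] showed that it guarantees all the probability sum rules only if $\epsilon$ decreases with the size of the problem. The closest work to the present paper is that of Strasberg, Schindler, Wang and Winter [5]. They found asymptotically how well a class of pseudo-random histories can be identified, and showed that there can be far more approximately decoherent histories than reliable records.

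Halliwell [6] showed that mixing the initial state degrades records. Finkelstein [7] and Riedel, Zurek and Zwolak [8] related records in a chosen subsystem to a partially traced decoherence functional. Strasberg [9] has derived decoherence from redundant records.

There are also general bounds from the theory of state discrimination [10]. Cheng and Liu [11] bound the average error in identifying one of many states by a universal multiple of the sum of the pairwise errors, and Lee and Lami [12] find the best coefficient. Such bounds concern the fine-grained histories one at a time. A coarse-grained history is a coherent superposition of these, and Section 5.3 shows that it may be badly recorded even when the average error is arbitrarily small. Bény's criterion for approximate recovery of an algebra [13] is independent of dimension, but takes the worst case over all input states. Here the amplitudes are fixed by the initial state, and improbable histories need not be recorded at all.

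### *1.2 The Aims of This Paper*

I make no assumption about the dynamics or the statistics of the overlaps. The aims are three.

**1.** To determine, up to universal factors, how accurately one set of projections can record all coarse-grainings of a set of histories.

**2.** To show that approximate decoherence of the coarse-grained histories implies such records, and conversely. This includes mixed states and records confined to an environment.

**3.** To show that the resulting bounds are optimal apart from numerical constants.

## 2. The Formalism of Approximate Records

### *2.1 Branches and Records*

Let $\Omega$ be a finite set of histories. The class operator $C_\alpha$ of a history $\alpha$ is its chain of projections and unitary evolutions, continued to the time at which the record is read. The Hilbert space is $\mathcal H_A\otimes\mathcal H_B$, and the record is to reside in $B$. Taking $\mathcal H_A$ one-dimensional gives the generalized records of Refs. [1,2].

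Purify the initial state $\rho$ to a vector $|\Psi\rangle$, using an auxiliary space of dimension $\operatorname{rank}\rho$, and put

$$r=\dim\mathcal H_A\cdot\operatorname{rank}\rho . \tag{2.1}$$

After a choice of basis outside $B$, the branch $C_\alpha|\Psi\rangle$ becomes a matrix $X_\alpha:\mathbb C^r\to\mathcal H_B$. I write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the Hilbert–Schmidt, trace and operator norms.

A coarse-grained history is a subset $S\subseteq\Omega$. A subscript $S$ on $X$, or on a measurement operator, means the sum over $\alpha\in S$. Put $X=X_\Omega$, so that $\|X\|=1$. The decoherence functional and the unnormalized state of $B$ in the history $S$ are

$$D(S,T)=\operatorname{Tr}X_T^\dagger X_S,\qquad \rho_S=X_SX_S^\dagger . \tag{2.2}$$

The probabilities $p_\alpha=\|X_\alpha\|^2$ sum to one.

Let $E_\alpha\ge0$ be operators on $\mathcal H_B$ that sum to the identity, that is, a POVM. Define its error by

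$$\ell(E)=\max_{T\subseteq\Omega}\operatorname{Tr}\,[(1-E_T)\rho_T]. \tag{2.3}$$

This is the largest probability that a coarse-grained history occurs and the record fails to confirm it. The *record error* $\eta$ is the infimum of $\ell(R)$ over sets of orthogonal *projections* $R_\alpha$ on $\mathcal H_B$ that sum to the identity. Some of them may be zero. No ancilla is allowed, since the system is closed. The condition $\ell(R)=0$ is the exact record condition, Eq. (3.10) of Ref. [2].

### *2.2 Three Measures of Interference*

The first measure is

$$\delta=\max_{S\cap T=\emptyset}\|X_T^\dagger X_S\|_1 . \tag{2.4}$$

For $r=1$ it is simply the largest $|D(S,T)|$. In general $X_T^\dagger X_S$ is the transpose of $\operatorname{Tr}_B(C_S|\Psi\rangle\langle\Psi|C_T^\dagger)$, the partially traced functional of Refs. [7,8] for the purified state.

The second measure is used when $r=1$:

$$\kappa=\max_{S\cap T=\emptyset}\frac{|D(S,T)|^2}{D(S,S)+D(T,T)}, \tag{2.5}$$

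with $0/0=0$. The Cauchy–Schwarz inequality gives $\kappa\le\delta/2$.

For the third, recall that the least error in deciding between two unnormalized states is [14]

$$P(\sigma,\tau)=\min_{0\le E\le1}\{\operatorname{Tr}(1-E)\sigma+\operatorname{Tr}E\tau\}=\tfrac12(\operatorname{Tr}\sigma+\operatorname{Tr}\tau-\|\sigma-\tau\|_1). \tag{2.6}$$

The minimum is attained at a projection, and $P$ is nondecreasing in each argument. Let $\mathcal K_Q$ be the convex hull of the states $\rho_T$ with $T\subseteq Q$, and define

$$b=\max_{Q\subseteq\Omega}\ \max_{\sigma\in\mathcal K_Q,\ \tau\in\mathcal K_{Q^c}}P(\sigma,\tau). \tag{2.7}$$

Each test here asks only whether the history lies in $Q$. The best tests for different $Q,\sigma,\tau$ need not commute.

The results are as follows.

**Theorem 1.** *For every set of histories, every initial state and every subsystem $B$,*

$$\tfrac12 b\le\eta\le196\,b. \tag{2.8}$$

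**Theorem 2.** *In the same generality, $\delta\le\sqrt{2\eta}+3\eta$. If $r$ is finite, then $b\le56\,r\delta$, and hence*

$$\eta\le 11000\,r\delta . \tag{2.9}$$

**Theorem 3.** *If $r=1$ and $\kappa>0$, then*

$$\tfrac12\kappa\le\eta\le C\,\kappa\log_2(\delta/\kappa) \tag{2.10}$$

*for a universal constant $C$.*

When $\kappa=0$ the histories decohere exactly and $\eta=0$. I have not tried to optimize the constants.

In proving upper bounds on $\eta$, I take $\mathcal H_B$ finite-dimensional. This loses nothing, because those proofs apply to any finite family of Hilbert–Schmidt operators $X_\alpha$. One may therefore project the $X_\alpha$ onto increasing finite-dimensional subspaces and pass to the limit. The quantities $b$, $\delta$ and $\kappa$ are continuous in the $X_\alpha$, and so is $\ell(R)$, uniformly in $R$.

### *2.3 Some Standard Inequalities*

(a) The Powers–Størmer inequality [15] gives $P(\sigma,\tau)\le\operatorname{Tr}\sqrt\sigma\sqrt\tau$. Hence, by polar decomposition,

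$$P(YY^\dagger,Y'Y'^\dagger)\le\|Y^\dagger Y'\|_1 . \tag{2.11}$$

For two vectors, direct evaluation of (2.6) gives

$$x\le P(uu^\dagger,vv^\dagger)\le2x,\qquad x=\frac{|\langle u,v\rangle|^2}{\|u\|^2+\|v\|^2}. \tag{2.12}$$

(b) For a complex matrix $m$, let $|m|_*$ be the maximum of $|\sum m_{\alpha\beta}f_\alpha g_\beta|$ over complex numbers with $|f_\alpha|,|g_\beta|\le1$. Grothendieck's theorem [16] has two forms, both with a constant $K<1.405$. First, for vectors of norm at most one,

$$\Big|\sum m_{\alpha\beta}\langle y_\beta,x_\alpha\rangle\Big|\le K|m|_* . \tag{2.13}$$

Second, there are probability vectors $\lambda,\lambda'$ such that, for all $f,g$,

$$\Big|\sum m_{\alpha\beta}f_\alpha g_\beta\Big|\le K|m|_*\Big(\sum\lambda_\alpha|f_\alpha|^2\Big)^{1/2}\Big(\sum\lambda'_\beta|g_\beta|^2\Big)^{1/2}. \tag{2.14}$$

Two applications of $\sum|z_i|\le\pi\max_S|\sum_{i\in S}z_i|$ (Ref. [17], Lemma 6.3) give

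$$|m|_*\le\pi^2\max_{S,T}\Big|\sum_{\alpha\in S,\,\beta\in T}m_{\alpha\beta}\Big| . \tag{2.15}$$

Note that $K\pi^2<14$.

(c) Let $\gamma_k$ be independent standard complex Gaussians, and let $W_k,Z_k$ be square matrices with $\sum W_k^\dagger W_k\le a$ and $\sum W_kW_k^\dagger\le a$. The noncommutative Khintchine inequality of Lust-Piquard and Pisier, with the constant of Haagerup and Musat (Ref. [18], Theorem 2.1), gives by duality

$$\Big|\sum_k\operatorname{Tr}W_kZ_k\Big|\le\sqrt{2a}\ \mathbb E\Big\|\sum_k\gamma_kZ_k\Big\|_1 . \tag{2.16}$$

An $r\times r$ matrix $\gamma$ of such Gaussians obeys $\mathbb E\|\gamma\|_\infty\le2\sqrt{2r}$. This follows from the bound $2\sqrt r$ for real standard Gaussian matrices [19].

## 3. Decoherence, Distinguishability and Records

From here on, a "random $Q$" is a uniformly distributed subset of $\Omega$.

### *3.1 Records Imply Decoherence*

Let $R$ be a set of projections with error $\ell$, and put $e_T=R_TX-X_T$. Then $e_T=R_TX_{T^c}-R_{T^c}X_T$, and the two terms are orthogonal. Thus

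$$\|e_T\|^2\le2\ell . \tag{3.1}$$

Since $e_T$ is additive in $T$ and $e_\Omega=0$, averaging over random $Q$ gives

$$\sum_\alpha\|e_\alpha\|^2=\mathbb E\|e_Q-e_{Q^c}\|^2=4\,\mathbb E\|e_Q\|^2\le8\ell . \tag{3.2}$$

In particular, the total probability of misidentifying the fine-grained history, $\sum_\alpha\|(1-R_\alpha)X_\alpha\|^2$, is at most $8\ell$.

For disjoint $S$ and $T$, write

$$X_T^\dagger X_S=X_T^\dagger(1-R_S)X_S+(R_SX_T)^\dagger X_S .$$

Its trace norm is at most $\sqrt\ell\,(\|X_S\|+\|X_T\|)$. By (3.1) and $\|R_SX\|^2+\|R_TX\|^2\le1$, the bracket is at most $\sqrt2+2\sqrt{2\ell}$. This proves the first assertion of Theorem 2.

Next, take $E=R_Q$ in (2.6). For $T\subseteq Q$ we have $\operatorname{Tr}(1-R_Q)\rho_T\le\ell$, and the same holds with $Q^c$ in place of $Q$. Hence $b\le2\ell$, which is the lower bound in Theorem 1. By (2.12), $\kappa\le b$ when $r=1$, so the lower bound in Theorem 3 follows too.

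### *3.2 Yes-No Tests Imply a Single Measurement*

I now construct a POVM with $\ell(E)\le4b$. The use of squared Fourier coefficients is taken from work on linearity tests and approximate representations [20,21].

Fix a probability distribution $\mu$ on the subsets $T$ of $\Omega$. For each $Q$,

$$\sigma_Q=\sum_T\mu_T\,\rho_{T\cap Q}\in\mathcal K_Q,\qquad \tau_Q=\sum_T\mu_T\,\rho_{T\setminus Q}\in\mathcal K_{Q^c}.$$

There is therefore a projection $F_Q$ with

$$\operatorname{Tr}(1-F_Q)\sigma_Q+\operatorname{Tr}F_Q\tau_Q\le b. \tag{3.3}$$

Let $Q$ be random, and let $f_\alpha=+1$ if $\alpha\in Q$ and $-1$ otherwise. These random variables are orthonormal. Define

$$G_Q=2F_Q-1,\qquad M_\alpha=\mathbb E\,[f_\alpha G_Q].$$

Each $G_Q$ is unitary and Hermitian, so Bessel's inequality gives $\sum_\alpha M_\alpha^2\le1$. Take $E_\alpha=M_\alpha^2$, and add the remainder to any one outcome.

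For fixed $T$, the $M_\alpha X_T$ are Fourier coefficients of the function $Q\mapsto G_QX_T$, whose mean square norm is $\|X_T\|^2$. Fourier coefficients give the best mean square approximation, so

$$\begin{aligned}
\operatorname{Tr}(1-E_T)\rho_T&\le\|X_T\|^2-\sum_{\alpha\in T}\|M_\alpha X_T\|^2\\
&\le\mathbb E\Big\|G_QX_T-\sum_{\alpha\in T}f_\alpha X_\alpha\Big\|^2\\
&=4\,\mathbb E\Big[\|(1-F_Q)X_{T\cap Q}\|^2+\|F_QX_{T\setminus Q}\|^2\Big].
\end{aligned} \tag{3.4}$$

Averaging with $\mu$ and using (3.3) gives

$$\sum_T\mu_T\operatorname{Tr}(1-E_T)\rho_T\le4b .$$

The left side is affine in $\mu$ and in $E$, and both range over compact convex sets. By the minimax theorem, one POVM satisfies this bound for all $\mu$, and so has $\ell(E)\le4b$.

### *3.3 The Measurement May Be Taken Projective*

I next show that, for any POVM on $\mathcal H_B$,

$$\eta\le49\,\ell(E). \tag{3.5}$$

The selection of a projection of the correct rank follows de la Salle [22]. The additional point is to control all subsets $T$ at once.

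Let $d=\dim\mathcal H_B$ and $\ell=\ell(E)$. Define an isometry and a set of projections by

$$Vx=\sum_\alpha E_\alpha^{1/2}x\otimes|\alpha\rangle,\qquad \Pi_\alpha=1\otimes|\alpha\rangle\langle\alpha| .$$

The $\Pi_\alpha$ record the branches $VX_\alpha$ with error $\ell$. Thus (3.1) and (3.2) hold for $e_T=\Pi_TVX-VX_T$.

Put $F=VV^\dagger$ and $\bar F=\sum_\alpha\Pi_\alpha F\Pi_\alpha$. Since $(1-F)VX_\alpha=0$,

$$\operatorname{Tr}\,[(VX)^\dagger(1-\bar F)VX]=\sum_\alpha\|(1-F)e_\alpha\|^2\le8\ell . \tag{3.6}$$

Diagonalize $\bar F$ in a basis that also diagonalizes the $\Pi_\alpha$. Its eigenvalues lie in $[0,1]$ and sum to the integer $d$. The extreme points of the set of such lists consist of zeros and ones. Hence $\bar F$ is a convex combination of rank-$d$ projections commuting with every $\Pi_\alpha$.

By (3.6), one of these projections, $F'$, has $\|(1-F')VX\|^2\le8\ell$. For every $T$, therefore,

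$$\|(1-F')VX_T\|\le\|e_T\|+\|\Pi_T(1-F')VX\|\le3\sqrt{2\ell}. \tag{3.7}$$

Choose an isometry $V'$ from $\mathcal H_B$ onto the range of $F'$ such that $H=V'^\dagger V\ge0$. This is possible by polar decomposition. Then $H\le1$ and $H^2=V^\dagger F'V$, so

$$\|(V-V')x\|^2=2\langle x,(1-H)x\rangle\le2\langle x,(1-H^2)x\rangle=2\|(1-F')Vx\|^2 .$$

With (3.7), this gives $\|(V-V')X_T\|\le6\sqrt\ell$.

Because $F'$ commutes with the $\Pi_\alpha$, the operators $R_\alpha=V'^\dagger\Pi_\alpha V'$ are orthogonal projections on $\mathcal H_B$ summing to the identity. They satisfy

$$\|(1-R_T)X_T\|=\|(1-\Pi_T)V'X_T\|\le7\sqrt\ell .$$

This proves (3.5). Together with Section 3.2, it completes the proof of Theorem 1.

### *3.4 Decoherence Implies Records*

It remains to bound $b$ by $r\delta$. Fix $Q$, and take

$$\sigma=\sum_{S\subseteq Q}\mu_S\rho_S,\qquad\tau=\sum_{T\subseteq Q^c}\nu_T\rho_T ,$$

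where $\mu$ and $\nu$ are probability distributions, extended by zero to all subsets. Write $\sigma=YY^\dagger$ and $\tau=Y'Y'^\dagger$, where $Y$ and $Y'$ are the rows of blocks $\sqrt{\mu_S}X_S$ and $\sqrt{\nu_T}X_T$. By (2.11), $P(\sigma,\tau)\le\|Z\|_1$, with

$$Z=Y^\dagger Y'=\sum_{\alpha\in Q,\ \beta\notin Q}|x_\alpha\rangle\langle y_\beta|\otimes X_\alpha^\dagger X_\beta . \tag{3.8}$$

Here $x_\alpha$ has components $\sqrt{\mu_S}\,1_S(\alpha)$, and $y_\beta$ has components $\sqrt{\nu_T}\,1_T(\beta)$. All these vectors have norm at most one.

Expand $Z=\sum_{i,j=1}^rZ_{ij}\otimes|i\rangle\langle j|$. Choose a unitary $W=\sum W_{ij}\otimes|j\rangle\langle i|$ such that

$$\|Z\|_1=\operatorname{Tr}WZ=\sum\operatorname{Tr}W_{ij}Z_{ij}.$$

Partial traces of $W^\dagger W=WW^\dagger=1$ give $\sum W_{ij}^\dagger W_{ij}=\sum W_{ij}W_{ij}^\dagger=r$. Hence, by (2.16),

$$\|Z\|_1\le\sqrt{2r}\ \mathbb E\Big\|\sum\gamma_{ij}Z_{ij}\Big\|_1 . \tag{3.9}$$

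For fixed $\gamma$, the matrix on the right is $\sum m_{\alpha\beta}|x_\alpha\rangle\langle y_\beta|$, where $m_{\alpha\beta}=\operatorname{Tr}(\gamma^{\mathsf T}X_\alpha^\dagger X_\beta)$. The sum of $m_{\alpha\beta}$ over any rectangle $S\times T\subseteq Q\times Q^c$ has modulus at most $\|\gamma\|_\infty\delta$.

The trace norm of this matrix is $\sum m_{\alpha\beta}\langle y_\beta,W'x_\alpha\rangle$ for some unitary $W'$. By (2.13) and (2.15), it is at most $14\|\gamma\|_\infty\delta$. Thus

$$P(\sigma,\tau)\le\sqrt{2r}\cdot14\,\delta\cdot2\sqrt{2r}=56\,r\delta ,$$

and Theorem 2 follows.

## 4. Pure Initial States

Now let $r=1$, so that the $X_\alpha$ are vectors, which I write $v_\alpha$. For two histories of comparable probability, the record error is quadratic in the interference. Theorem 3 says that the quadratic quantity $\kappa$ still controls the error for any number of histories, at the cost of a logarithm.

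### *4.1 Sorting the Histories into Layers*

Discard any histories with $p_\alpha=0$. Let $\Gamma_{\alpha\beta}=\langle v_\alpha,v_\beta\rangle$ for $\alpha\ne\beta$, with $\Gamma_{\alpha\alpha}=0$. For $U\subseteq\Omega$, let $p(U)=\sum_{\alpha\in U}p_\alpha$, and let $\delta(U)$ be the maximum (2.4) restricted to subsets of $U$.

Since $\Gamma$ has zero diagonal, a random $Q$ gives

$$\langle f,\Gamma g\rangle=4\,\mathbb E\,\langle f1_Q,\Gamma(g1_{Q^c})\rangle . \tag{4.1}$$

Taking $f=g=1_S$, we find

$$\|v_S\|^2\le p(U)+4\delta(U),\qquad S\subseteq U. \tag{4.2}$$

The definition of $\kappa$ then yields $\delta(U)^2\le2\kappa\,[p(U)+4\delta(U)]$, and so

$$\delta(U)\le8\kappa+\sqrt{2\kappa\,p(U)} . \tag{4.3}$$

By (4.1) and (2.15), the restriction of $\Gamma$ to $U$ has $|\Gamma|_*\le4\pi^2\delta(U)$. Take $q=K|\Gamma|_*(\lambda+\lambda')$ in (2.14). This gives weights $q_\alpha\ge0$ on $U$ such that, with $c=112$,

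$$\sum q_\alpha\le c\,\delta(U),\qquad|\langle f,\Gamma g\rangle|^2\le\Big(\sum q_\alpha|f_\alpha|^2\Big)\Big(\sum q_\alpha|g_\alpha|^2\Big) \tag{4.4}$$

for all $f,g$ supported in $U$. Setting aside the indices with large weights is a familiar step in column selection [23]. Here I repeat it on the set that has been put aside.

Let $L=\log_2(\delta/\kappa)\ge1$ and $d_j=2^{-j}\delta$. Let $J\ge0$ be the least integer with $d_J<32\kappa$. Then $J+1\le L$.

Start from $U_0=\Omega$. Given $U_j$ with $\delta(U_j)\le d_j$, take its weights $q^{(j)}$ and define

$$U_{j+1}=\{\alpha\in U_j:\ q^{(j)}_\alpha>\theta_jp_\alpha\},\qquad\theta_j=32c\,\kappa/d_j .$$

Then $p(U_{j+1})\le c\,d_j/\theta_j=d_j^2/(32\kappa)$. For $j<J$, Eq. (4.3) gives $\delta(U_{j+1})\le8\kappa+d_j/4\le d_{j+1}$, so the construction continues through $j=J$.

At the end, $p(U_{J+1})$ and $\delta(U_{J+1})$ are both less than $32\kappa$. By (4.2),

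$$\|v_S\|^2\le160\,\kappa,\qquad S\subseteq U_{J+1}. \tag{4.5}$$

The other histories form a set $\Omega'$, divided into the layers $U_j\setminus U_{j+1}$ for $0\le j\le J$.

Suppose $g$ is supported in $U_j$ and $|g_\alpha|\le1$. Apply (4.4) to all $f$ supported in layer $j$ with $\sum p_\alpha|f_\alpha|^2\le1$. On that layer $q^{(j)}_\alpha\le\theta_jp_\alpha$, and therefore

$$\sum_{\alpha\in U_j\setminus U_{j+1}}\frac{|(\Gamma g)_\alpha|^2}{p_\alpha}\le\theta_j\,c\,d_j=32c^2\kappa . \tag{4.6}$$

### *4.2 Construction of the Records*

Define a matrix $N$ on $\Omega'$ as follows. Its entry is $\Gamma_{\alpha\beta}$ if $\beta$ lies in a later layer than $\alpha$, is $\frac12\Gamma_{\alpha\beta}$ if they lie in the same layer, and is zero otherwise. Then $N+N^\dagger=\Gamma$ on $\Omega'$.

Put $\Lambda=\operatorname{diag}(p_\alpha)$ and $Y=\Lambda^{-1/2}N$. For $T\subseteq\Omega'$, the components of $N1_T$ in layer $j$ agree with those of $\Gamma g$ for some $g$ allowed in (4.6). Summing over the layers,

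$$\|Y1_T\|^2\le32c^2\kappa L . \tag{4.7}$$

Now let $Z=\Lambda^{1/2}+Y$. Since $Z^\dagger Z=\Lambda+\Gamma+Y^\dagger Y$,

$$\|Zf\|^2=\Big\|\sum f_\alpha v_\alpha\Big\|^2+\|Yf\|^2 .$$

There is consequently a contraction $W:\mathcal H_B\oplus\mathbb C^{\Omega'}\to\mathbb C^{\Omega'}$ that sends $(\sum f_\alpha v_\alpha,\,Yf)$ to $Zf$ for every $f$. Let $E_\alpha$ be the compression of $W^\dagger|\alpha\rangle\langle\alpha|W$ to $\mathcal H_B$. These operators sum to at most the identity, and I complete them to a POVM as before.

For $T\subseteq\Omega'$, let $I_T$ be the coordinate projection on $\mathbb C^{\Omega'}$, and define

$$n(x)=\big(\|x\|^2-\|I_TWx\|^2\big)^{1/2}.$$

This is a seminorm, and $n(x)\le\|x\|$. The vector $\Lambda^{1/2}1_T$ is supported in $T$, so

$$n\big((v_T,Y1_T)\big)=\|(1-I_T)Z1_T\|=\|(1-I_T)Y1_T\| .$$

The triangle inequality now gives

$$\|(1-E_T)^{1/2}v_T\|\le n\big((v_T,0)\big)\le2\|Y1_T\| .$$

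Split a general $T$ into its parts in $\Omega'$ and $U_{J+1}$. From (4.5) and (4.7),

$$\sqrt{\ell(E)}\le2c\sqrt{32\kappa L}+\sqrt{160\kappa}.$$

Eq. (3.5) completes the proof of Theorem 3, with $C<10^8$.

Taking $U=\Omega$ in (4.3) gives $\delta/\kappa\le8+\sqrt{2/\kappa}$. For small $\kappa$, therefore, $\eta$ lies between $\kappa/2$ and $O(\kappa\log(1/\kappa))$.

## 5. Two-Time Models

The lower bounds below rest on one observation. If $T$ is a uniformly random subset of $Q$, the mean of $\rho_T$ is $\frac14(\rho_Q+\sum_{\alpha\in Q}\rho_\alpha)$. Since $P$ is monotone, Theorem 1 gives

$$\eta\ge\tfrac18\,P\Big(\sum_{\alpha\in Q}\rho_\alpha,\ \sum_{\alpha\notin Q}\rho_\alpha\Big). \tag{5.1}$$

### *5.1 Two-Slit Experiments on Many Scales*

Consider a label $j$, a path qubit $a\in\{0,1\}$ and a marker qubit. Start in the state $\sum_j\sqrt{w_j}\,|j\rangle|+\rangle|0\rangle$, where $\sum w_j=1$, and project first onto $(j,a)$. Let the evolution put the marker in a state $|e^j_a\rangle$, with $\langle e^j_0|e^j_1\rangle=\epsilon_j$. Finally project the path qubit onto $|s\rangle$, $s=\pm$. The branches are

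$$v_{jas}=\tfrac12\,s^a\sqrt{w_j}\ |j\rangle|s\rangle|e^j_a\rangle . \tag{5.2}$$

Different sectors $(j,s)$ are orthogonal. Each contains two branches, with squared norms $w_j/4$ and overlap of modulus $\epsilon_jw_j/4$. The label $j=0$ carries any leftover weight and has $\epsilon_0=0$.

First take just one other label, with weight $w$ and overlap $\epsilon$. Then $\epsilon w/4\le\delta\le\epsilon w/2$ and $\kappa\ge\epsilon^2w/8$. Using the best two-state test in each sector, (2.12) gives

$$\eta\le\epsilon^2w/2\le4\kappa .$$

So the lower bound in Theorem 3 is attained up to a constant. For $w=1$ we have $\delta\ge\sqrt{2\eta}/4$, so the square root in Theorem 2 is necessary.

Next take $j=1,\dots,J$, with $w_j=4^{-j}w$ and $\epsilon_j=2^{j-J}$, where $0<w\le1$. Put $k=4^{-J}w$. The overlap in sector $(j,s)$ is $2^{J-j}k/4$, so

$$2^{J-3}k\le\delta\le2^{J-1}k .$$

Given disjoint $S$ and $T$ with $D(S,T)\neq0$, let $j\ge1$ be the least label for which some sector has one branch in each set. Summing a geometric series gives $|D(S,T)|\le2^{J-j}k$. The denominator in (2.5) is at least $w_j/2=4^{J-j}k/2$. Hence $\kappa\le2k$, while a single sector shows that $\kappa\ge k/8$. It follows that $\log_2(\delta/\kappa)\le J+2$.

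Apply (5.1) to the set $Q$ of histories with $a=0$. The error $P$ adds over orthogonal sectors, and each of the $2J$ sectors with $j\ge1$ contributes at least $k/8$. Therefore

$$\eta\ge\frac{Jk}{32}\ge\frac{1}{192}\,\kappa\log_2(\delta/\kappa). \tag{5.3}$$

Up to constant factors, each of the two families covers the whole allowed range $\delta^2\lesssim\kappa\lesssim\delta$. No bound in terms of $\kappa$ and $\delta$ can therefore improve on either side of (2.10) by more than a constant.

### *5.2 A Controlled Swap*

Take a path qubit in the state $|+\rangle$ and two $r$-level registers. The first register is in the uniform superposition of its basis states $|j\rangle$, and the second is maximally mixed. The initial state thus has rank $r$, and the whole system is available to the record.

Project onto the path $a$ and the value $j$ of the first register. Apply the swap $\Sigma$ of the registers if $a=1$, and project the path qubit onto $|s\rangle$. Then

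$$X_{ajs}=\frac{s^a}{2r}\,|s\rangle\otimes\Sigma^a\big(|j\rangle\otimes1_r\big). \tag{5.4}$$

For distinct histories, $X_{a'j's'}^\dagger X_{ajs}$ vanishes unless $s=s'$ and $a\ne a'$. In that case it equals $s|j\rangle\langle j'|/(4r^2)$.

For disjoint $S$ and $T$, let $f_{as}$ be the sum of the $|j\rangle$ with $(a,j,s)\in S$, and define $g_{as}$ likewise for $T$. Since $\|f_{as}\|^2+\|g_{as}\|^2\le r$,

$$\|X_T^\dagger X_S\|_1\le\frac1{4r^2}\sum_s\big(\|f_{0s}\|\,\|g_{1s}\|+\|f_{1s}\|\,\|g_{0s}\|\big)\le\frac1{2r}.$$

On the other hand, $\sum_{j,s}\rho_{ajs}$ is the same operator for both values of $a$. It is the identity divided by $4r^2$, and has trace $1/2$. Eq. (5.1) gives

$$\delta\le\frac1{2r},\qquad\eta\ge\frac1{16}. \tag{5.5}$$

Running the experiment only in a flagged branch of weight $w$ multiplies both bounds by $w$. The dependence on $r\delta$ in (2.9) is therefore optimal for every $r$. The same example applies to a pure state with records confined to an environment, if the purifying system is regarded as the subsystem $A$.

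### *5.3 Why All Coarse-Grainings?*

The last model is of the kind used by McElwaine [4] for the sum rules. Let $n$ be even, and let $\Delta$ be the $n\times n$ matrix with zero diagonal and all other entries $1/n$. Start in the uniform superposition on $\mathbb C^n\subset\mathbb C^{2n}$, and project onto the basis states. Follow this with two complementary projections whose compressions to $\mathbb C^n$ are $(1\pm\Delta)/2$. These exist because $\|\Delta\|_\infty<1$.

The branches form two orthogonal groups, with Gram matrices $(1\pm\Delta)/(2n)$. The Dowker–Halliwell parameter is thus $1/n$. Measuring in the symmetrically orthonormalized basis misidentifies each history with conditional probability at most

$$\big\|(\sqrt{1\pm\Delta}-1)|\alpha\rangle\big\|^2\le\big\|\Delta|\alpha\rangle\big\|^2<1/n .$$

Yet two halves $S,T$ of the first group have $D(S,T)=1/8$ and $D(S,S)=D(T,T)\le3/8$. Hence $\kappa\ge1/48$ and $\eta\ge1/96$ for every $n$. Almost perfect identification of the fine-grained histories implies neither decoherence nor records of the coarse-grained ones.

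## 6. What Has Been Gained?

The connection between decoherence and records is stable, provided both are required of all coarse-grainings. For a pure state, interference of order $\delta$ gives a record in the closed system itself with error of order $\delta$ at most, however long the histories may be. The shortage of records found in Ref. [5] can therefore occur only when some pair of coarse-grained histories interferes appreciably.

The results also address two points left open by the exact argument of Ref. [2], which needs a pure state and does not locate the record. For a mixed state and any chosen subsystem, Theorem 1 gives a necessary and sufficient condition for an accurate record, with universal constants. Theorem 2 gives a simpler sufficient condition, and Section 5.2 shows that its factor $r$ cannot be reduced.

The theorems do not show that the record projections are simple or easily measured. They also leave the estimation of $\delta$ or $\kappa$ in a given model as a separate dynamical problem. Finally, I have proved the quadratic bound (2.10) only for $r=1$, and do not know its optimal form for larger $r$.
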